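\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gf}{\mathfrak{f}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Nm}{\operatorname{Norm}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\codim}{\operatorname{codim}}

\title[Monogenic division fields]{Finiteness theorems for monogenic division fields of elliptic curves}
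\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Artin conductors attached to a Galois subfield of a monogenic number field satisfy congruences modulo its tamely ramified primes. Combining these with the action of inertia on torsion points, we prove unconditionally that, for each $m$ in an explicit set of positive density, only finitely many elliptic curves over $\QQ$ have a monogenic $m$-division field. For almost every $m$, the same holds among semistable curves of conductor prime to $m$. We also show that the least degree of a monogenic field containing a field of degree $k$ is unbounded for each $k\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is a finiteness statement. For a prime $q$, put $q^*=32$ if $q=2$, $q^*=27$ if $q=3$, and $q^*=q^2$ otherwise.

\begin{theorem}\label{thm:main}
Suppose that $m$ is divisible either
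\begin{enumerate}
\item by $dq^*$, where $d\ge 7$, $\gcd(d,30)>1$, and $q$ is a prime not dividing $d$; or
\item by one of $2^{20}$, $3^9$, $5^8$.
\end{enumerate}
Then, up to isomorphism over $\QQ$, only finitely many elliptic curves $E/\QQ$ have a monogenic division field $\QQ(E[m])$.
\end{theorem}

Here a number field is \emph{monogenic} if its ring of integers has the form $\ZZ[\theta]$. The first values of $m$ to which the theorem applies are
\[
200,\ 216,\ 225,\ 270,\ 288,\ 300.
\]
No assumption is made on the image of Galois or on the reduction of $E$. The obstruction we use is already visible in a subfield, and it survives in extensions of bounded degree. This leads to the following version.

\begin{theorem}\label{thm:general}
Fix integers $N\ge1$ and $d\ge7$, and a prime $q\nmid d$. If $\gcd(d,30)>1$, let $\mathcal E$ be the set of all elliptic curves over $\QQ$, up to isomorphism. Otherwise let $\mathcal E$ consist of those having reduction type $IV$ or $IV^*$ at no prime $p\ge5$.
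\begin{enumerate}
\item For only finitely many $E\in\mathcal E$ does $\QQ(E[d],\zeta_{q^*})$ lie in a monogenic field of degree at most $N$.
\item If $q$ is odd, then for only finitely many $E\in\mathcal E$ with good reduction at $q$ does $\QQ(E[d],\zeta_q)$ lie in a monogenic field of degree at most $N$.
\end{enumerate}
\end{theorem}

In particular, suppose that $m$ has an odd prime factor $q$ and that the prime-to-$q$ part of $m$ is at least $7$. Almost every $m$ is of this form. Then only finitely many semistable curves with good reduction at $q$ have a monogenic $m$-division field.

The division fields of the multiplicative group are all monogenic, and Smith \cite[\S6]{Smith} asks when this happens for an elliptic curve. For $m\le5$ it can happen because $\QQ(E[m])$ may equal $\QQ(\zeta_m)$; see Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{GL}. In the other direction, Smith shows that a curve without complex multiplication has infinitely many non-monogenic division fields. For various $m$, he also shows that $\QQ(E[m])$ is non-monogenic for a positive proportion of curves. His obstruction is Dedekind's, namely a small prime that splits into too many factors, so it requires a suitable Frobenius element at such a prime. We know of no earlier unconditional theorem leaving only finitely many curves, for any value of $m$.

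Our obstruction comes instead from large ramified primes, and it descends from the work of M.-N. Gras \cite{Gras1,Gras2}. She compared the norm of a unit such as $(\theta-\tau^2\theta)/(\theta-\tau\theta)$ with its residue at a ramified prime, and deduced that there are only finitely many monogenic abelian fields of each degree prime to $6$. Cougnard \cite{Cougnard} carried her conditions over to imaginary quadratic base fields. G.~Gras \cite{GGras}, developing a local approach of Lenstra, extended them to a much more general setting. Divisibility conditions for composita of small degree appear in the work of Gras and Tano\'e \cite{GT} and of Ga\'al and Remete \cite{GR}.

In the abelian case, all primes above $p$ have the same inertia group, so the residue of the unit is known at all of them. In a division field the inertia groups are far from normal, and most of these residues are unknown. Our method is to multiply together many differences $\theta-\sigma\theta$, with exponents given by a virtual character, so that the unknown residues cancel. They do cancel when the representations involved have no vector fixed by inertia, and what remains is a congruence for an Artin conductor (Theorem \ref{thm:congruence}). At a prime of multiplicative reduction, inertia is unipotent, and the cuspidal representations of $\GL_2$ have the required property.

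It is not known whether every number field $K$ lies in a monogenic one \cite{MSE}. We do not settle this, but we show that the answer is negative if the degree is to be bounded in terms of $[K:\QQ]$. Let $\mu(K)$ be the least degree of a monogenic field containing $K$, with $\mu(K)=\infty$ if there is none. For a prime $p\equiv1\pmod k$, let $K_{p,k}$ be the subfield of $\QQ(\zeta_p)$ of degree $k$. Of course $\mu(K_{p,k})\le p-1$.

\begin{theorem}\label{thm:mu}
The function $\mu$ has the following properties.
\begin{enumerate}
\item For each $N$, only finitely many Galois fields $K$ with nilpotent Galois group of order prime to $6$ satisfy $\mu(K)\le N$.
\item Fix $k\ge4$ and put $r=\max(1,\varphi(k)/2-1)$. For all primes $p\equiv1\pmod k$ outside a set of density zero,
\[
\mu(K_{p,k})\ge \frac{p^{r/(r+1)}}{2\log p}.
\]
\item If $k>\sqrt p+1$, then $\mu(K_{p,k})$ equals $(p-1)/2$ or $p-1$, according as $K_{p,k}$ is real or imaginary.
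\item Infinitely many cubic fields $K$ satisfy $\mu(K)\ge\log|D_K|$, where $D_K$ is the discriminant.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:mu}. The values of $m$ that our argument does not reach are discussed in Section \ref{sec:remaining}.

\section{The Artin Conductor}\label{sec:artin}

We collect here the facts about ramification that will be needed. For proofs, see \cite[Chapters III, IV and VI]{SerreLF}.

Let $K/\QQ$ be Galois with group $G$, and let $\gq$ be a prime of $K$ above $q$. Write $G_i$ and $G^u$ for the ramification groups at $\gq$ in the lower and upper numbering, with $G^u=G_0$ for $-1<u\le0$. The upper numbering is compatible with quotients. The set of $u>-1$ with $G^u\ne1$ is either empty or an interval $(-1,u_0]$.

For $\sigma\in G$, $\sigma\ne1$, let $\ga_\sigma$ be the ideal generated by the elements $\sigma\alpha-\alpha$ with $\alpha\in\OO_K$. Then $h\ga_\sigma=\ga_{h\sigma h^{-1}}$ for $h\in G$, and
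\begin{equation}\label{eq:val}
v_\gq(\ga_\sigma)=\#\{i\ge0:\sigma\in G_i\}.
\end{equation}
In particular, $\ga_\sigma$ depends only on the subgroup generated by $\sigma$.

The \emph{Artin conductor} of a complex representation $V$ of $G$, with character $\chi_V$, is $\gf(\chi_V)=\prod_q q^{a_q(\chi_V)}$, where
\begin{equation}\label{eq:artin}
a_q(\chi_V)=\sum_{i\ge0}\frac{|G_i|}{|G_0|}\codim V^{G_i}=\int_{-1}^\infty\codim V^{G^u}\,du .
\end{equation}
The exponents are integers, and we extend $a_q$ additively to virtual characters. The Artin conductor of a Dirichlet character is its usual conductor.

Let $\gd_K$ be the different, and let $v$ be the valuation at $\gq$ normalised by $v(q)=1$. Then
\begin{equation}\label{eq:different}
v(\gd_K)=\int_{-1}^\infty\left(1-\frac1{|G^u|}\right)du<1+v(|G_0|).
\end{equation}

Finally, for a class function $c\colon G\to\ZZ$ with $c(1)=0$, define the positive rational number
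\[
F(c)=\prod_{\sigma\ne1}\Nm(\ga_\sigma)^{c(\sigma)} .
\]

\begin{lemma}\label{lem:F}
If $c$ is also a virtual character, then $F(c)=\gf(c)^{-|G|}$.
\end{lemma}

\begin{proof}
By \eqref{eq:val} and \eqref{eq:artin}, for every $\gq\mid q$,
\[
a_q(c)=\frac1{|G_0|}\sum_{i\ge0}\sum_{\sigma\in G_i}\bigl(c(1)-c(\sigma)\bigr)=-\frac1{|G_0|}\sum_{\sigma\ne1}c(\sigma)v_\gq(\ga_\sigma).
\]
The residue degrees of the primes above $q$ add up to $|G|/|G_0|$. Hence $v_q(F(c))=-|G|\,a_q(c)$.
\end{proof}

\section{Congruences for subfields of a monogenic field}\label{sec:congruence}

In this section we prove the basic congruence, and then use it to bound ramified primes. Throughout, $L$ is a field of degree $N$ with $\OO_L=\ZZ[\theta]$, and $K\subseteq L$ is Galois over $\QQ$ with group $G$. We put $n=[L:K]$ and let $g\in\OO_K[x]$ be the minimal polynomial of $\theta$ over $K$. The field $L$ need not be Galois.

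\subsection{Resultants of conjugates}

For $A$ monic of degree $n$, write $\Res(A,B)$ for the product of the values of $B$ at the roots of $A$. It is a polynomial over $\ZZ$ in the coefficients of $A$ and $B$. It is homogeneous of degree $n$ in $B$, and depends only on $B$ modulo $A$. For $\sigma\ne1$, put
\[
r_\sigma=\Res(g,\sigma g)\in\OO_K .
\]
When $L=K$ this is just $\theta-\sigma\theta$.

\begin{lemma}\label{lem:resultant}
The element $r_\sigma$ generates the ideal $\ga_\sigma^n$.
\end{lemma}

\begin{proof}
We have $(\sigma g)(\theta)=(\sigma g-g)(\theta)\in\ga_\sigma\OO_L$. Conversely, let $\alpha\in\OO_K$, and write $\alpha=P(\theta)$ with $P\in\ZZ[x]$. Then $P-\alpha=gs$ for some $s\in\OO_K[x]$, so $P-\sigma\alpha=(\sigma g)(\sigma s)$. Evaluating at $\theta$, we see that $(\sigma g)(\theta)$ divides $\alpha-\sigma\alpha$. Thus $(\sigma g)(\theta)$ generates $\ga_\sigma\OO_L$. Now take norms from $L$ to $K$.
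\end{proof}

\subsection{The congruence}

Let $p$ be a prime that is ramified, but tamely ramified, in $K$. Fix $\gp\mid p$, with inertia group $I$ and uniformiser $\pi\in\OO_K$. The \emph{tame character}
\[
t\colon I\to(\OO_K/\gp)^\times,\qquad t(\tau)=\tau\pi/\pi \bmod\gp,
\]
is an injective homomorphism.

\begin{theorem}\label{thm:congruence}
Let $c\colon G\to\ZZ$ be a class function such that $c(1)=0$ and
\begin{equation}\label{eq:vanish}
\sum_{\tau\in I}c(\tau\sigma)=0\qquad\text{for all }\sigma\in G .
\end{equation}
Then $F(c)$ is a unit at $p$, and
\[
F(c)^n\equiv\pm\prod_{\tau\in I,\ \tau\ne1}\bigl(1-t(\tau)\bigr)^{Nc(\tau)}\pmod\gp .
\]
If $K$ is totally complex, the congruence holds with the plus sign.
\end{theorem}

\begin{proof}
Put $\rho=\prod_{\sigma\ne1}r_\sigma^{c(\sigma)}\in K^\times$. By Lemma \ref{lem:resultant}, the norm of $\rho$ is $\pm F(c)^n$. It is positive if $K$ is totally complex. We will compute the residue at $\gp$ of every conjugate of $\rho$.

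Fix $h\in G$. Then
\[
h\rho=\prod_{\sigma\ne1}\Res(hg,h\sigma g)^{c(\sigma)},
\]
and $\Res(hg,h\sigma g)$ generates $\ga_{h\sigma h^{-1}}^n$. For $h'\in G$, the reduction of $h'g$ modulo $\gp$ depends only on the coset $B=Ih'$. Denote it by $g_B$. There are two kinds of factor.

{\bf Case I: $Ih\sigma\ne Ih$.} Here $h\sigma h^{-1}\notin I$. By \eqref{eq:val}, the resultant is a unit at $\gp$. Its residue is $\Res(g_{Ih},g_B)$, where $B=Ih\sigma$.

For a given coset $B=Ih'\ne Ih$, the elements $\sigma$ with $Ih\sigma=B$ are the $h^{-1}\tau h'$ with $\tau\in I$. The total exponent of $\Res(g_{Ih},g_B)$ is therefore
\[
\sum_{\tau\in I}c(h^{-1}\tau h')=\sum_{\tau\in I}c(\tau h'h^{-1})=0 .
\]
So the product of all factors of this kind is congruent to $1$ modulo $\gp$.

{\bf Case II: $h\sigma=\tau h$, where $\tau\in I$ and $\tau\ne1$.} By \eqref{eq:val} and tameness, the resultant has valuation exactly $n$. Every residue class modulo $\gp$ contains an integer of the inertia field. Hence we may write
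\[
hg\equiv y+\pi z\pmod{\gp^2},
\]
where $y,z\in\OO_K[x]$ have coefficients fixed by $I$. It follows that $(\tau hg-hg)/\pi$ reduces to $(t(\tau)-1)z$, and so
\[
\pi^{-n}\Res(hg,\tau hg)=\Res\left(hg,\frac{\tau hg-hg}{\pi}\right)\equiv\bigl(1-t(\tau)\bigr)^n w\pmod\gp ,
\]
where $w=\Res(hg,-z)$. The left side is a unit at $\gp$, so $w$ is too. Note that $w$ does not depend on $\tau$.

Now $c(\sigma)=c(\tau)$, and $\sum_{\tau\in I,\,\tau\ne1}c(\tau)=0$. Thus the powers of $\pi$ and of $w$ cancel in the product of the factors of this kind.

Combining the two cases, $h\rho$ is a unit at $\gp$, and
\[
h\rho\equiv\prod_{\tau\in I,\ \tau\ne1}\bigl(1-t(\tau)\bigr)^{nc(\tau)}\pmod\gp .
\]
Multiplying over $h\in G$ gives the theorem, since $n|G|=N$.
\end{proof}

\subsection{Adjoining roots of unity}

To bound $p$, we need a function $c$ for which the right side of the congruence is $\pm1$, while $F(c)$ is a bounded number different from $1$. Twisting by Dirichlet characters provides one.

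\begin{proposition}\label{prop:bound}
Let $K_1/\QQ$ be Galois with group $H$. Let $q^a\ge3$ be a prime power such that the ramification group $H^{a-1}$ at $q$ is trivial. Suppose that $K_1(\zeta_{q^a})$ lies in a monogenic field of degree $N$. Let $p\ne q$ be a prime whose inertia group fixes no non-zero vector in some non-zero complex representation of $H$. Then
\[
p\le q^{aN^3}+1 .
\]
\end{proposition}

\begin{proof}
Let $K=K_1(\zeta_{q^a})$, with group $G$. We may assume that $p>N$, so that $p$ is tamely ramified in $K$. Let $I$ be an inertia group at $p$.

Choose an irreducible constituent of the given representation of $H$, and let $V$ be the sum of its distinct Galois conjugates. Then $\chi_V$ takes integer values, $V^I=0$, and $0<\dim V\le N$. Let $W$ be the sum of the primitive Dirichlet characters modulo $q^a$. Then $\chi_W$ takes integer values and $0<\dim W\le N$. Regard both as representations of $G$, and put
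\[
c=\chi_{V\otimes W}-(\dim W)\chi_V=\chi_V\cdot(\chi_W-\dim W).
\]
Since $I$ acts trivially on $W$, the function $c$ vanishes on $I$. The operator $\sum_{\tau\in I}\tau$ annihilates $V$, so
\[
\sum_{\tau\in I}c(\tau\sigma)=\bigl(\chi_W(\sigma)-\dim W\bigr)\sum_{\tau\in I}\chi_V(\tau\sigma)=0 .
\]
Theorem \ref{thm:congruence} and Lemma \ref{lem:F} now give
\begin{equation}\label{eq:conductor}
\gf(c)^N\equiv\pm1\pmod p .
\end{equation}

It remains to compute $\gf(c)$. Since $W$ is unramified outside $q$, we have $\gf(c)=q^w$ with $w=a_q(c)$. The group $G^{a-1}$ at $q$ acts trivially on $V$ and has no non-zero fixed vector in $W$. Hence $(V\otimes W)^{G^u}=0$ for $-1<u\le a-1$. For $u>a-1$, the group $G^u$ acts trivially on both $V$ and $W$. By \eqref{eq:artin},
\[
a_q(\chi_{V\otimes W})=a\dim V\dim W .
\]
On the other hand, either $K_1$ is unramified at $q$, or the last $u_0$ with $H^{u_0}\ne1$ is smaller than $a-1$. In both cases $0\le a_q(\chi_V)<a\dim V$. Therefore $0<w\le aN^2$. By \eqref{eq:conductor}, the prime $p$ divides one of the non-zero integers $q^{wN}\pm1$.
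\end{proof}

\section{Inertia in Division Fields}\label{sec:inertia}

We now check the two hypotheses of Proposition \ref{prop:bound} for $K_1=\QQ(E[d])$. Its Galois group $H$ is a subgroup of $\GL_2(\ZZ/d\ZZ)$. We work with representations of the full group and restrict them, so nothing needs to be known about the size of $H$.

\subsection{Representations without fixed vectors}

Call $\gamma\in\GL_2(\ZZ/d\ZZ)$ \emph{free} if it fixes no non-zero vector in some non-zero complex representation of $\GL_2(\ZZ/d\ZZ)$. This depends only on the conjugacy class of $\gamma$. If a power of $\gamma$ is free, or if the reduction of $\gamma$ modulo a divisor of $d$ is free, then so is $\gamma$.

\begin{lemma}\label{lem:free}
The following elements are free:
\begin{enumerate}
\item the matrix $-1$ modulo any $d\ge3$;
\item the matrix $u_\nu=\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)$ modulo $d$, whenever $d\nmid\nu$;
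\item any element of order $3$ in $\SL_2(\FF_\ell)$, for $\ell=2,3,5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), induce the non-trivial character of the central subgroup $\{\pm1\}$.

For (2), there is a prime power $\ell^b\mid d$ with $v_\ell(\nu)=b-1$, and we may assume $d=\ell^b$. If $b=1$, then $u_\nu$ generates the upper unipotent subgroup of $\GL_2(\FF_\ell)$. This subgroup has no non-zero fixed vector in a cuspidal representation, and such representations exist for every $\ell$; see \cite{PS}. (For $\ell=2$, take the sign character of $S_3$.)

If $b\ge2$, the matrices $1+\ell^{b-1}Y$ form a normal subgroup $A$ isomorphic to $M_2(\FF_\ell)$. Choose $X\in M_2(\FF_\ell)$ with no eigenvector over $\FF_\ell$, and define a character of $A$ by
\[
\psi(1+\ell^{b-1}Y)=\exp\bigl(2\pi i\operatorname{tr}(XY)/\ell\bigr).
\]
Every conjugate of $u_\nu$ lies in $A$, with $Y$ non-zero and nilpotent. In a basis where $Y=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, the trace of $XY$ is the lower left entry of $X$, which is non-zero. So every conjugate of $\psi$ is non-trivial on $u_\nu$. The representation induced from $\psi$ restricts on $A$ to a sum of these conjugates, and therefore has the required property.

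For (3), if $\ell=2$ we use the two-dimensional irreducible representation of $S_3$. If $\ell=3$, the element is unipotent and (2) applies. If $\ell=5$, recall that $\SL_2(\FF_5)$ embeds in $\operatorname{SU}(2)$ as the binary icosahedral group, so it acts freely on $\CC^2\smallsetminus\{0\}$. It is normal in $\GL_2(\FF_5)$, so it also acts freely on the non-zero vectors of the induced representation.
\end{proof}

\subsection{Primes of bad reduction}

\begin{proposition}\label{prop:inertia}
Let $d\ge7$, and let $p\nmid6d$ be ramified in $\QQ(E[d])$. If $E$ has reduction type $IV$ or $IV^*$ at $p$, assume that $\gcd(d,30)>1$. Then the inertia group at $p$ is generated by a free element of $\GL_2(\ZZ/d\ZZ)$.
\end{proposition}

\begin{proof}
The curve has bad reduction at $p$. Since $p\ge5$, inertia acts on the Tate modules $T_\ell E$, for $\ell\mid d$, through its tame quotient. Let $\tau$ be a topological generator of this quotient. It has determinant $1$, and its action is determined by the reduction type; see \cite[\S5.6]{Serre72} and \cite[Chapter V]{ATAEC}.

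{\bf Case I: multiplicative reduction.} In a suitable basis of $E[d]$, the element $\tau$ acts as some $u_\nu$. Since $p$ is ramified, $d\nmid\nu$, and Lemma \ref{lem:free}(2) applies.

{\bf Case II: type $I_j^*$, $j\ge0$.} The curve is a ramified quadratic twist of one with good or multiplicative reduction, so $\tau$ acts as some $-u_\nu$. If $d\nmid2\nu$, then $\tau^2=u_{2\nu}$ is free. Otherwise $\tau\equiv-1$ modulo $d/\gcd(d,2)$. This modulus is at least $4$, so Lemma \ref{lem:free}(1) applies.

{\bf Case III: type $II$, $II^*$, $III$ or $III^*$.} On each $T_\ell E$, the element $\tau$ has order $6$ for the first two types and order $4$ for the others. Thus $\tau^3=-1$ or $\tau^2=-1$, and Lemma \ref{lem:free}(1) applies.

{\bf Case IV: type $IV$ or $IV^*$.} Here $\tau$ has order $3$, so $\tau^2+\tau+1=0$ on each $T_\ell E$. Take a prime $\ell\mid\gcd(d,30)$. We cannot have $\tau=1+\ell Y$, since this would give $3+3\ell Y+\ell^2Y^2=0$, which is impossible modulo $\ell^2$. So $\tau$ has order $3$ modulo $\ell$, and Lemma \ref{lem:free}(3) applies.
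\end{proof}

\subsection{The auxiliary prime}

\begin{proposition}\label{prop:breaks}
Let $H=\Gal(\QQ(E[d])/\QQ)$. The ramification group $H^{a-1}$ at $q$ is trivial in each of the following cases:
\begin{enumerate}
\item $q\nmid d$, $a=1$, and $E$ has good reduction at $q$;
\item $q\nmid d$ and $q^a=q^*$;
\item $(d,q^a)$ is one of $(8,2^{20})$, $(9,3^9)$, $(25,5^8)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), the prime $q$ is unramified.

In case (2), we have $a=5,3,2$ for $q=2$, $q=3$, $q\ge5$, respectively. Suppose that the ramification group of index $a-1$ in the absolute Galois group of $\QQ_q$ acts non-trivially on $T_\ell E$, for some $\ell\mid d$. This group is pro-$q$, so its image is a finite subgroup of $\SL_2(\ZZ_\ell)$. A non-trivial such subgroup fixes no non-zero vector. The conductor exponent of $E$ at $q$ is given by the integral in \eqref{eq:artin}, applied to $T_\ell E\otimes\QQ_\ell$. It is therefore at least $2a$, that is, at least $10$, $6$ or $4$. But this exponent is at most $8$, $5$ or $2$, respectively \cite[Theorem IV.10.4]{ATAEC}.

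In case (3), suppose that $H^{a-1}\ne1$. Then $|H^u|\ge q$ for all $u\le a-1$, and \eqref{eq:different} gives
\[
a\left(1-\frac1q\right)<1+v_q\bigl(|\GL_2(\ZZ/d\ZZ)|\bigr).
\]
The three group orders are $2^9\cdot3$, $3^5\cdot16$ and $5^5\cdot96$. The inequality would read $10<10$, $6<6$ and $32/5<6$, all of which are false.
\end{proof}

\section{Proof of the Main Theorem}

Both theorems on division fields follow from one statement.

\begin{proposition}\label{prop:finite}
Fix $N\ge1$, $d\ge7$ and a prime power $q^a\ge3$, and define $\mathcal E$ as in Theorem \ref{thm:general}. Only finitely many $E\in\mathcal E$ satisfy both of the following conditions:
\begin{enumerate}
\item the ramification group $\Gal(\QQ(E[d])/\QQ)^{a-1}$ at $q$ is trivial;
\item $\QQ(E[d],\zeta_{q^a})$ lies in a monogenic field of degree at most $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be such a curve, and let $p\nmid6dq$ be ramified in $\QQ(E[d])$. By Proposition \ref{prop:inertia}, some non-zero representation of $\GL_2(\ZZ/d\ZZ)$ has no non-zero vector fixed by inertia at $p$. Restrict it to the Galois group and apply Proposition \ref{prop:bound}. We obtain $p\le q^{aN^3}+1$.

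Thus $\QQ(E[d])$ has bounded degree and is unramified outside a fixed finite set of primes. By Hermite's theorem, it is one of finitely many fields. Let $M$ be a finite Galois extension of $\QQ$ containing all of them and $\zeta_d$.

Choosing a basis of $E[d]$ with Weil pairing $\zeta_d$, we obtain a non-cuspidal $M$-point of the modular curve $X(d)$. Since $d\ge3$, this point determines $E$ up to isomorphism over $M$. Since $d\ge7$, the genus of $X(d)$ is at least $3$, so there are finitely many such points by Faltings' theorem \cite{Faltings}. Finally, the curves over $\QQ$ that become isomorphic to $E$ over $M$ are classified by $H^1(\Gal(M/\QQ),\operatorname{Aut}_M E)$, which is a finite set.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Theorem \ref{thm:general} follows from Proposition \ref{prop:finite}, together with cases (2) and (1) of Proposition \ref{prop:breaks}.

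For Theorem \ref{thm:main}, take $N=|\GL_2(\ZZ/m\ZZ)|$. The field $\QQ(E[m])$ has degree at most $N$. By the Weil pairing, it contains $\QQ(E[d],\zeta_{q^a})$ whenever $d$ and $q^a$ both divide $m$. Apply Proposition \ref{prop:finite} with case (2) or (3) of Proposition \ref{prop:breaks}. In each case $\gcd(d,30)>1$, so $\mathcal E$ contains every elliptic curve over $\QQ$.
\end{proof}

\section{Monogenic extensions of a given field}\label{sec:mu}

Here we prove Theorem \ref{thm:mu}, in the notation of Section \ref{sec:congruence}.

\subsection{Central inertia}

For central elements, Theorem \ref{thm:congruence} reduces to a condition of the type found in \cite{Gras1,Gras2,GGras}.

\begin{lemma}\label{lem:central}
Let $\sigma,\tau\in I$ be non-trivial and central in $G$, with $\ga_\sigma=\ga_\tau$. Then
\[
\left(\frac{1-t(\sigma)}{1-t(\tau)}\right)^N=\pm1
\]
in $\OO_K/\gp$, with the plus sign if $K$ is totally complex.
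\end{lemma}

\begin{proof}
Let $c$ be the indicator function of $\sigma$ minus that of $\tau$. It is a class function satisfying \eqref{eq:vanish}, and $F(c)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}(1)]
By Hermite's theorem, it suffices to bound the ramified primes $p$ when $K$ lies in a monogenic field of degree exactly $N$. We may assume $p>N$, so that $p$ is tame. Replace $K$ by the fixed field of the last term of the upper central series of $G$ that does not contain $I$. The inertia group is now non-trivial and central.

Choose $\tau\in I$ of prime order $\ell$, so that $5\le\ell\le N$. Then $\ga_{\tau^2}=\ga_\tau$, and Lemma \ref{lem:central} gives $(1+t(\tau))^{2N}=1$. Hence $p$ divides the norm of $(1+\zeta_\ell)^{2N}-1$. This norm is bounded in terms of $N$, and it is non-zero because $|1+e^{2\pi i/\ell}|>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}(2) and (3)]
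In $K=K_{p,k}$ the only ramified prime is $p$, and it is totally and tamely ramified. So $\ga_\sigma=\gp$ for all $\sigma\ne1$, and $t$ identifies $G$ with the group of $k$-th roots of unity in $\FF_p$. Let $\Gamma_p\subseteq\FF_p^\times$ be generated by the ratios $(1-\xi)/(1-\xi')$, where $\xi,\xi'$ are non-trivial $k$-th roots of unity. By Lemma \ref{lem:central}, the order of the cyclic group $\Gamma_p$ divides $2N$. It divides $N$ if $K$ is imaginary.

For (2) we use a counting argument of Matthews \cite{Matthews}. The numbers $1-\zeta_k^j$, $0<j<k$, generate a group containing both a non-unit algebraic integer and a subgroup of finite index in $\ZZ[\zeta_k]^\times$; see \cite[Chapter 8]{Washington}. So their ratios generate a group of rank at least $\varphi(k)/2-1$. Moreover, the ratio $1+\zeta_k$ has infinite order for $k\ge4$. We can therefore fix multiplicatively independent ratios $\gamma_1,\dots,\gamma_r$.

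Suppose that $|\Gamma_p|\le y$. By the pigeonhole principle, there is a non-zero vector $(e_i)\in\ZZ^r$ with $|e_i|\le y^{1/r}$ such that $\prod\gamma_i^{e_i}-1$ vanishes modulo a prime above $p$. There are $O_k(y)$ such vectors. For each of them, after clearing denominators, the norm of $\prod\gamma_i^{e_i}-1$ is a non-zero integer with $O_k(y^{1/r})$ prime factors. So $|\Gamma_p|\le y$ for only $O_k(y^{1+1/r})$ primes. With $y=x^{r/(r+1)}/\log x$, this count is $o(x/\log x)$, which proves (2).

For (3), it suffices to show that $\Gamma_p=\FF_p^\times$, since $\QQ(\zeta_p)$ and its maximal real subfield are monogenic. Suppose that a non-trivial character $\chi$ of $\FF_p^\times$ is trivial on $\Gamma_p$, and set $\chi(0)=0$. Then $\chi(1-\xi)$ takes the same value for all non-trivial $k$-th roots of unity $\xi$. Hence
\[
k-1=\Bigl|\sum_{\xi^k=1}\chi(1-\xi)\Bigr|=\frac{k}{p-1}\,\Bigl|\sum_\psi\sum_{x\in\FF_p^\times}\psi(x)\chi(1-x)\Bigr|,
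\]
where $\psi$ runs over the $(p-1)/k$ characters trivial on the $k$-th roots of unity. Each inner sum is a Jacobi sum, of modulus at most $\sqrt p$. Thus $k\le\sqrt p+1$, a contradiction.
\end{proof}

As an example, take $p=31$ and $k=5$. Then $\xi=2$ is a fifth root of unity, and $1+\xi=3$ is a primitive root. So every monogenic field containing $K_{31,5}$ has degree divisible by $15$.

\subsection{A cubic family}

For cubic fields we use the different. Both $\gd_L$ and $\gd_{L/K}=(g'(\theta))$ are principal, so $\gd_K\OO_L$ is principal. Taking norms, we find that $\gd_K^n$ is principal. It is therefore enough to make the class of $\gd_K$ have large order.

\begin{proof}[Proof of Theorem \ref{thm:mu}(4)]
Let $b=32s+1$ with $s\ge1$, and let $K=\QQ(\varepsilon)$, where $\varepsilon$ is the real root of the irreducible polynomial
\[
f=x^3+x^2+bx+1 .
\]
Its discriminant is $\Delta=-4b^3+b^2+18b-31<0$. As a polynomial in $s$, the quotient $\Delta/16$ is an irreducible cubic over $\ZZ$. It takes only odd values, and equals $-1$ at $s=0$. By a theorem of Erd\H os \cite{Erdos}, an irreducible cubic with no fixed square divisor takes squarefree values at infinitely many positive integers. Take $s$ to be one of these. Then $\ZZ[\varepsilon]$ is maximal at all odd primes.

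At the prime $2$, consider $f(y-1)=y^3-2y^2+(1+b)y+(1-b)$. Its Newton polygon shows that two roots have valuation $1/2$ and the third has valuation at least $4$. So $2\OO_K=\gp^2\gq$, and in particular $4\mid D_K$. The ring $\ZZ_2[x]/(f)$ is local, so it is not maximal. It follows that $D_K=\Delta/4$ and that the $2$-part of $\gd_K$ is $\gp^2$.

The polygon also gives $v_\gq(f'(\varepsilon))=1$. Since $v_2(\Delta)=4$, we get $v_\gp(f'(\varepsilon))=3$. Thus $(f'(\varepsilon))=\gd_K\gp\gq$, and $\gd_K$ lies in the ideal class of $\gp$.

Now suppose that $K$ has a monogenic extension of relative degree $n$. Then $\gp^n=(\gamma)$ for some $\gamma$, which is irrational because $\gq\nmid\gamma$. Write $|\gamma|=2^{n/3}\lambda$. The complex conjugates $\gamma',\gamma''$ of $\gamma$ then have modulus $2^{n/3}\lambda^{-1/2}$. Multiplying by a power of the unit $\varepsilon$, we may assume that $|\varepsilon|^{1/2}\le\lambda\le|\varepsilon|^{-1/2}$. As $b\to\infty$ we have $|\varepsilon|\sim1/b$ and $|D_K|\sim b^3$. Therefore
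\[
|D_K|\le|\gamma-\gamma'|^4\,|\gamma'-\gamma''|^2\le64\cdot4^n\max(\lambda^3,\lambda^{-3})\ll4^n|D_K|^{1/2}.
\]
So $3n\ge\frac34\log_2|D_K|-O(1)$, which exceeds $\log|D_K|$ once $b$ is large.
\end{proof}

\section{Remaining cases}\label{sec:remaining}

Theorem \ref{thm:main} does not cover every large $m$, for two reasons. First, Proposition \ref{prop:bound} needs a root of unity that is more deeply ramified at $q$ than $E[d]$ is. When $m$ is squarefree we obtain one only by assuming good reduction, and when $m$ is prime the argument gives nothing. Second, when $\gcd(d,30)=1$ we have no representation with which to bound the primes of type $IV$ and $IV^*$. We leave open whether the finiteness can be proved unconditionally for all large $m$.

Our bound on the ramified primes is explicit. The resulting bound on the heights of the curves is not, because the last step uses Faltings' theorem.

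\end{document}
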